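\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defs}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mA}{\mathcal A}
\newcommand{\mD}{\mathcal D}
\newcommand{\mI}{\mathcal I}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mP}{\mathcal P}
\newcommand{\mR}{\mathcal R}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Ent}{\mathsf H}
\newcommand{\rd}{\,\mathrm d}
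\newcommand{\ip}[2]{(\!(#1,#2)\!)}

\title[Two-Time Statistics and Statistical Solutions]{Two-time coarse mesh distributions determine statistical solutions of the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biswas, Foias, Mondaini and Titi proved that statistical solutions of the two-dimensional periodic Navier-Stokes equations are determined by the law of their entire coarse mesh trajectory. We show that the joint laws at \emph{two} times are enough. This holds for every steady force, every statistical solution and every interpolant operator, once the number $N$ of modes, nodes or volume elements exceeds a constant times $G^{5/3}(\log G)^{1/2}$, where $G$ is the Grashof number. With $k$ times, the exponent of $G$ decreases geometrically to $1$. If $N\gtrsim G^{4/3}$, a stationary statistical solution is determined by a single finite-dimensional distribution, that of the measurements and their rates of change. The proofs rest on a balance law for the mutual information between the flow and a noisy copy of it.
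\end{abstract}

\maketitle

\section{Introduction}

When the initial state of a dissipative system is uncertain, the object to be forecast is a probability distribution, and measurements supply only the statistics of the flow on a coarse mesh. One then wants to know which coarse statistics must be recorded in order to identify the statistics at all scales. We study this question for the two-dimensional Navier-Stokes equations (NSE) with periodic boundary conditions and a time-independent force. Below, $G$ is the Grashof number, $J$ is an interpolant built from modes, nodes or volume elements, and $N$ is proportional to the number of measurements.

For individual solutions, the subject begins with the determining modes of Foias and Prodi \cite{FP}. Jones and Titi \cite{JT} showed that $N\gtrsim G$ measurements are determining. Azouani, Olson and Titi \cite{AOT} showed that, for $N\gtrsim G\log G$, a solution $u$ can be recovered by nudging the model towards the data $Ju(t)$.

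The corresponding theory for statistical solutions is due to Biswas, Foias, Mondaini and Titi \cite{BFMT}. They use nudging to lift coarse trajectories to full ones, and push the law of the coarse trajectory forward by this \emph{determining map}. They deduce that this law determines a statistical solution on the global attractor, and determines asymptotically those carried by a certain bounded set of trajectories \cite[Theorems 4.2--4.4]{BFMT}. Their conditions amount to $N\gtrsim G^2\log G$ for modes and volume elements, and to $N\gtrsim G^3(\log G)^{1/2}$ for nodes. Sharper deterministic estimates can lower these thresholds, but they do not change the kind of data required. A determining map acts on whole trajectories, so one needs the joint law of $Ju(t_1),\dots,Ju(t_k)$ for \emph{every} $k$.

Marginals of bounded order pose a different problem, because they do not allow one to follow a trajectory. Even for observable linear ODEs, one-time output distributions need not identify an ensemble \cite{ZWEA}. The positive results known to us that apply to the NSE come from embedding theorems \cite{FR,HK,KKZ,KR}; see \cite{BGS,BOMY} for measure-theoretic versions of such theorems. They require either a generic observable or a number of times that grows with the dimension of the attractor.

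We prove two results that need neither. The first is that the $k$-time coarse distributions determine statistical solutions whenever $k\ge2$ and $N\gtrsim N_k$, where
\begin{equation}\label{Nk}
 N_k=G^{1+\alpha_k}(\log G)^{1/2},\qquad \alpha_k=\frac{1}{3\big((3/2)^{k-1}-1\big)},
\end{equation}
and the implied constant is independent of $k$ (Theorems \ref{thmA} and \ref{thmB}). Since $\alpha_2=2/3$, two times suffice on a mesh coarser than those of \cite{BFMT}. Three times give the exponent $19/15$, and about $\log\log G$ times give $N\gtrsim G(\log G)^{1/2}$. The times may be confined to an arbitrarily short window, and the asymptotic statement needs no assumption on supports or moments. As a consequence, we obtain a convergent ensemble data assimilation scheme that uses only two-time statistics.

The second result concerns instantaneous data (Theorem \ref{thmC}). If $N\gtrsim G^{4/3}$, the one-time law of $(Ju,J\partial_tu)$ determines every stationary statistical solution, and determines arbitrary ones in the time mean.

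Our main tool is the mutual information between a random solution and a copy of it corrupted by white noise. Its derivative in the noise level is given by the identity of Guo, Shamai and Verd\'u \cite{GSV}, and is a form of dimension \cite{WV}. We bound its derivative in time by an analogue of the trace estimates of Constantin, Foias and Temam \cite{CFT}. It follows that viscosity leaves little dimension in the unobserved scales, in the spirit of the Ledrappier-Young formula \cite{LY}. So one well-chosen observation reduces the ensemble to a thin family of trajectories. A counting argument then shows that a second observation separates this family. It uses finite order of vanishing, as do \cite{FR,KR}, and is an elementary relative of the tangency bounds in \cite{Z}.

We have not been able to decide whether the one-time laws of $Ju$ alone suffice, and we do not claim that the exponents are optimal. Unlike the nudging scheme of \cite{BFMT}, our scheme comes with no convergence rate. Our proofs also use analyticity in time, so they do not cover general time-dependent forces.

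\section{Preliminaries}

In this section, we fix notation and collect the facts about the NSE and interpolant operators that we need. The letter $c$ denotes absolute constants, and $C_\eps$ denotes constants depending only on $\eps$. The letter $K$ denotes constants that may depend on the force, on $J$ and on other fixed data, but never on a parameter that is sent to infinity. All may change from line to line.

\subsection{The Navier-Stokes equations and their functional setting}

We refer to \cite{CF,FMRT} for this material. We choose units in which the viscosity is $1$ and the period is $2\pi$. Let $H$ and $V$ be the spaces of periodic, mean-zero, divergence-free vector fields in $L^2$ and $H^1$. Their inner products are $(u,v)$ and $\ip uv=(\nabla u,\nabla v)$, and their norms are $|\cdot|$ and $\|\cdot\|$. With $A$ the Stokes operator and $B(u,v)$ the Leray projection of $(u\cdot\nabla)v$, the NSE read
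\begin{equation}\label{nse}
 \partial_tu=F(u):=f-Au-B(u,u),\qquad f\in H.
\end{equation}
The Grashof number is $|f|$. To avoid trivial cases, we set $G=\max\{2,|f|\}$.

For $u,w\in D(A)$, the identity $(B(w,w),Aw)=0$ and its polarization give
\begin{equation}\label{ident}
 (F(u+w)-F(u),Aw)=-|Aw|^2+(B(w,w),Au).
\end{equation}
Also, $\|B(w,w)\|\le c|Aw|^2$.

Let $(\phi_j)$ be the real trigonometric orthonormal basis of $H$, ordered so that the eigenvalues $\lambda_j$ of $A$ are nondecreasing. Let $P_n$ be the projection onto the first $n$ modes. The fields $\psi_j=\lambda_j^{-1/2}\phi_j$ form an orthonormal basis of $V$. We have $\lambda_1=1$, $\lambda_j\ge j/c$ and $\|\psi_j\|_{L^\infty}\le cj^{-1/2}$. By the Cauchy-Schwarz inequality, for $a_j\ge0$,
\begin{equation}\label{sums}
\begin{aligned}
 \sum_{j\le n}a_jj^{-1/2}&\le(1+\log n)^{1/2}\Big(\sum_j a_j^2\Big)^{1/2},\\
 \sum_{j>n}a_jj^{-1/2}&\le cn^{-1/2}\Big(\sum_j\lambda_ja_j^2\Big)^{1/2}.
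\end{aligned}
\end{equation}

Let $S(t)$ be the solution semigroup, and write $u(t)=S(t)u$. The global attractor $\mA$ is compact in $V$ and bounded in $D(A)$. For $u\in\mA$ and $s<t$,
\begin{equation}\label{attr}
 \|u\|\le G,\qquad \int_s^t|Au(r)|^2\rd r\le G^2(t-s+1).
\end{equation}

We use the classical time analyticity theorem (\cite[Chapter 12]{CF}; see also \cite{FJ}) in the following form. Given $t>0$, the solutions starting in a bounded subset of $H$ extend to a common complex neighborhood of $t$ as uniformly bounded holomorphic functions with values in the complexification of $D(A)$. By Vitali's theorem and \eqref{nse}, $u(t)$ and $\partial_tu(t)$ then depend continuously in $D(A)$ on $u(0)\in H$. Trajectories in $\mA$ are holomorphic and uniformly bounded in $D(A)$ on a fixed strip around $\R$, and $S(t)$, $t\in\R$, is a continuous flow on $\mA$.

\subsection{Interpolant operators}

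An \emph{interpolant operator} is a finite-rank linear map $J:D(A)\to L^2$ such that
\begin{equation}\label{interp}
 |w-Jw|\le c_0h\|w\|+c_0^2h^2|Aw|\qquad\forall w\in D(A).
\end{equation}
This covers the Type I and Type II interpolants of \cite{AOT,BFMT}, in particular modes, volume elements and nodes at mesh size $h$. The further conditions imposed on $J$ in \cite{BFMT} are not needed. We set
\[
 N=(2c_0h)^{-2}.
\]
From $\|w\|^2\le|w||Aw|$, \eqref{interp} and Young's inequality,
\begin{equation}\label{obs}
 \|w\|^2\le N^{-1}|Aw|^2+4N|Jw|^2.
\end{equation}
We identify the range of $J$ isometrically with $\R^d$. For $\bt=(t_1,\dots,t_k)$, we write
\[
 J_\bt u=(Ju(t_1),\dots,Ju(t_k)).
\]

\begin{lem}\label{lemJ}
Let $u,v\in\mA$.
\begin{enumerate}[(i)]
\item We have $\int_0^2|Jv(t)-Ju(t)|^2\rd t\le K\|v-u\|^2$. Each derivative $\partial_t^iJu(t)$ is a bounded continuous function of $(t,u)\in\R\times\mA$.
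\item If $N\ge cG(\log G)^{1/2}$ and $u\ne v$, then every zero of $t\mapsto Jv(t)-Ju(t)$ has finite order.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w=v-u$. By \eqref{sums} with $n=\lceil G^2\rceil$,
\[
 \|w\|_{L^\infty}\le c(\log G)^{1/2}\|w\|+cG^{-1}|Aw|.
\]
Hence \eqref{ident} and Young's inequality give
\begin{equation}\label{diff}
 \frac{\mathrm d}{\mathrm dt}\|w\|^2+|Aw|^2\le cG(\log G)^{1/2}\big(1+G^{-2}|Au|^2\big)\|w\|^2 .
\end{equation}
Since $|Jw|\le K|Aw|$, this proves the inequality in (i). The rest of (i) follows from it by analyticity and Montel's theorem.

If $Jw$ has a zero of infinite order, then $Jw\equiv0$, and $|Aw|^2\ge N\|w\|^2$ by \eqref{obs}. Apply Gronwall's inequality to \eqref{diff} on $[s,0]$, use \eqref{attr}, and let $s\to-\infty$. This gives $w(0)=0$.
\end{proof}

\section{The Information Function}

We now introduce the function that takes the place of the determining map. We write $\Ent$ for Shannon entropy and $\mathsf I$ for mutual information, with natural logarithms; see \cite{Gray} for their standard properties.

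\subsection{Definition and basic properties}

Let $X$ be a random element of $\mA$, and let $X_t=S(t)X$. Let $W$ be a random element of a Polish space, which represents what is already known about $X$. Let $Z_1,Z_2,\dots$ be independent standard normal variables, independent of $(X,W)$. For $t,\ell\in\R$, set
\[
 Y=\big(e^\ell\ip{X_t}{\psi_j}+Z_j\big)_{j\ge1},\qquad
 \hat X=\E[X_t\,|\,W,Y],\qquad \xi=X_t-\hat X .
\]
Thus $Y$ shows $X_t$ with accuracy $e^{-\ell}$. The noise is only a device of the proof; the data in our theorems are exact.

\begin{defs}
The \textbf{information function} is $\mI(t,\ell\,|\,W)=\mathsf I(X;Y\,|\,W)$. With the same arguments, we define
\[
 \mD=e^{2\ell}\,\E\|\xi\|^2,\qquad \mT=e^{2\ell}\,\E|A\xi|^2,\qquad \mR=e^{2\ell}\,\E(F(X_t),A\xi).
\]
\end{defs}

\begin{lem}\label{lemI}
The following hold.
\begin{enumerate}[(i)]
\item We have $0\le\mI\le\frac12G^2e^{2\ell}$. Along each line $s\mapsto(t+as,\ell+bs)$, the function $\mI$ is locally absolutely continuous, with derivative $a\mR+b\mD$. In particular, $\mI$ is nondecreasing in $\ell$.
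\item $\mD(t,\ell\,|\,W,JX_t)\le N^{-1}\mT(t,\ell\,|\,W)$.
\item Let $\Xi$ be a $\mathbb Z^n$-valued random variable, with $(X,W,\Xi)$ independent of $(Z_j)$. Let $\Xi^*$ be a conditionally independent copy of $\Xi$ given $(W,Y)$. Then
\[
 \Ent(\Xi\,|\,W)\le\mI(t,\ell\,|\,W)+\E|\Xi-\Xi^*|^2+n .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) is a variant of the identity in \cite{GSV}, and is proved in the Appendix.

If $JX_t$ is added to $W$, then $J\xi=0$, so $\mD\le\mT/N$ by \eqref{obs}. Adding a variable to $W$ cannot increase $\mT$, because conditional expectation minimizes the mean square error in $D(A)$. This proves (ii).

For (iii), write $\Ent(\Xi\,|\,W)=\mathsf I(\Xi;Y\,|\,W)+\Ent(\Xi\,|\,W,Y)$. The first term is at most $\mI$ by the data processing inequality. The second equals $\Ent(\Xi\,|\,W,Y,\Xi^*)$, which is at most $\Ent(\Xi-\Xi^*)$. We conclude by Gibbs' inequality with the weights $e^{-|z|^2}$, $z\in\mathbb Z^n$, whose sum is at most $e^n$.
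\end{proof}

\subsection{The balance of information}

Set $\omega(t)=1+G^{-2}\E|AX_t|^2$. By \eqref{attr},
\begin{equation}\label{omega}
 \int_s^t\omega(r)\rd r\le3(t-s)\qquad\text{whenever }t-s\ge1.
\end{equation}
The next result bounds the rate at which the nonlinear term produces information, against the rate $\mT$ at which viscosity destroys it.

\begin{prop}\label{propBal}
There is $\ell_0\ge0$, depending only on $f$, such that for all $(X,W)$, all $t$ and all $\ell\ge\ell_0$,
\begin{align}
 \mR&\le-\tfrac12\mT+cG^{4/3}\omega,\label{bal1}\\
 \mR&\le-\tfrac12\mT+cG(\log G)^{1/2}(\omega\mD)^{1/2}+c\,\omega.\label{bal2}
\end{align}
Moreover,
\begin{equation}\label{DT}
 \mD\le n+c\mT/n\qquad\forall n\ge1.
\end{equation}
\end{prop}

\begin{proof}
Write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. For $v\in V$, let $Z(v)=\sum_jZ_j\ip v{\psi_j}$, a centered normal variable of variance $\|v\|^2$. Since $e^\ell\ip{X_t}v+Z(v)$ is a function of $Y$,
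\begin{equation}\label{key}
 e^\ell\ip\xi v=\E[Z(v)\,|\,W,Y]-Z(v).
\end{equation}
Hence the numbers $a_j=e^\ell\|\ip\xi{\psi_j}\|_2$ satisfy
\[
 a_j\le1,\qquad\sum_ja_j^2=\mD,\qquad\sum_j\lambda_ja_j^2=\mT,
\]
which gives \eqref{DT}. From \eqref{key} we also get $\|(A\xi,\phi_i)\|_4\le c\lambda_i^{1/2}e^{-\ell}$.

Since $\E[A\xi\,|\,W,Y]=0$, we have $\E(F(\hat X),A\xi)=0$. Thus, by \eqref{ident},
\[
 \mR=-\mT+e^{2\ell}\,\E(B(\xi,\xi),A\hat X).
\]
As $|A\hat X|\le\sup_{\mA}|Au|$, we can fix $m$, depending only on $f$, so that
\[
 |(B(\xi,\xi),A(\hat X-P_m\hat X))|\le c|A\xi|^2\,\|\hat X-P_m\hat X\|\le\tfrac14|A\xi|^2 .
\]
In the remaining term, expand the first argument of $B$ in the basis $(\psi_j)$. This gives
\begin{equation}\label{R1}
 \mR\le-\tfrac34\mT+\sum_ja_j\|\chi_j\|_2,\qquad \chi_j=e^\ell(B(\psi_j,\xi),AP_m\hat X).
\end{equation}

Define $M_j:H\to V$ by $\ip v{M_jg}=(B(\psi_j,v),g)$ for $v\in V$. Its norm is at most $\|\psi_j\|_{L^\infty}\le cj^{-1/2}$. Since $\hat X$ is a function of $(W,Y)$, \eqref{key} gives
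\[
 \chi_j=\E[\zeta_j\,|\,W,Y]-\zeta_j,\qquad \zeta_j=\sum_{i\le m}(A\hat X,\phi_i)\,Z(M_j\phi_i).
\]
Substitute $\hat X=X_t-\xi$ in $\zeta_j$. For the part containing $X_t$, use the independence of $X_t$ and $Z$. For the part containing $\xi$, use the fourth moment bound above. We obtain
\[
 \|\chi_j\|_2\le\|\zeta_j\|_2\le cj^{-1/2}\Big((\E|AX_t|^2)^{1/2}+m\lambda_m^{1/2}e^{-\ell}\Big)\le cG\omega^{1/2}j^{-1/2}
\]
for $\ell\ge\ell_0:=\log(m\lambda_m^{1/2})$. By \eqref{R1}, \eqref{sums} and Young's inequality, for every $n\ge1$,
\[
 \mR\le-\tfrac12\mT+cG\omega^{1/2}\sum_{j\le n}a_jj^{-1/2}+cG^2\omega/n .
\]
Taking $n=\lceil G^{2/3}\rceil$ and using $a_j\le1$ gives \eqref{bal1}. Taking $n=\lceil G^2\rceil$ and using the first inequality in \eqref{sums} gives \eqref{bal2}.
\end{proof}

\subsection{The information left after $k-1$ observations}

In the next theorem, it is essential that the observation times may depend on the accuracy $e^{-L}$.

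\begin{thm}\label{thmRed}
Let $\eps\in(0,1)$, $k\ge2$ and $N\ge C_\eps N_k$, with $N_k$ as in \eqref{Nk}. For every random element $X$ of $\mA$ and every sufficiently large $L$, there is $\bt\in\R^{k-1}$ such that
\[
 \mI(0,L\,|\,J_\bt X)\le\eps L .
\]
\end{thm}

\begin{proof}
After renaming $\eps$ and $L$, it suffices to obtain $\mI(0,L/2\,|\,J_\bt X)\le4\eps L$. We take $L$ so large that $L/2\ge\ell_0$ and $\frac12G^2e^{2\ell_0}\le\eps L$. Then $\mI\le\eps L$ at the level $\ell=\ell_0$, for every $W$.

First take $W$ constant. By \eqref{bal1}, and \eqref{DT} with $n$ a large multiple of $G^{2/3}$, we have $\mR+G^{2/3}\mD\le cG^{4/3}\omega$. Integrate along a line of slope $G^{2/3}$ from level $\ell_0$ to level $L$, and use \eqref{omega}. For large $L$, this gives
\begin{equation}\label{start}
 \mI(t,L)\le c_1G^{2/3}L\qquad\forall t\in\R,
\end{equation}
with an absolute constant $c_1\ge1$.

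By \eqref{bal2} and Young's inequality, we can fix $\Lambda=C_\eps G(\log G)^{1/2}$ so that, for every $W$,
\begin{equation}\label{slant}
 \mR-\frac\Lambda b\mD\le-\frac12\mT+\eps\Lambda b\,\omega\qquad\forall b\ge1,\ \ell\ge\ell_0 .
\end{equation}
Set
\[
 M=c_1\eps^{-1}G^{\alpha_k},\qquad\theta_i=2^{-i-2},\qquad \beta_i=4^iM^{2((3/2)^i-1)} .
\]
Then
\[
 \beta_0=1,\qquad\beta_i=32\,\theta_iM\beta_{i-1}^{3/2},\qquad \eps\beta_{k-1}\ge c_1G^{2/3}.
\]
We choose the constant in the hypothesis so that $N\ge100M\Lambda$. Define times $s_i$ and levels $L_i$, for $0\le i\le k-1$, by
\[
 s_0=0,\quad s_{i-1}-s_i=\theta_i\beta_{i-1}^{1/2}L/\Lambda,\qquad
 L_{k-1}=L,\quad L_{i-1}=L_i-2\theta_iL .
\]
All levels are at least $L/2$, and $s_{i-1}-s_i\ge1$ for large $L$.

We show by downward induction that there is a list $W_i$ of $k-1-i$ observations of the form $JX_t$ such that
\begin{equation}\label{induct}
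 \mI(s_i,L_i\,|\,W_i)\le4\eps\beta_iL .
\end{equation}
The case $i=k-1$ is \eqref{start}, and the case $i=0$ proves the theorem.

Assume \eqref{induct} for some $i\ge1$. Write $\theta=\theta_i$ and $b=\beta_{i-1}^{1/2}$. Over the interval $[s_i,s_{i-1}]$, a line of slope $-\Lambda/b$ descends by $\theta L$, and the integral of $\eps\Lambda b\,\omega$ is at most $3\eps\theta b^2L$. Start such a line at each point $(s_i,\ell)$ with $\ell_0\le\ell\le L_i$, and stop it if it reaches level $\ell_0$. Since $\mI\ge0$, \eqref{slant} shows that the time integral of $\mT$ along each line is at most
\[
 2\,(4\eps\beta_i+3\eps\theta b^2)L\le262\,\eps\theta Mb^3L .
\]
These lines cover the rectangle $[s_i,s_{i-1}]\times[\ell_0,L_i-\theta L]$. By Fubini's theorem, there is $t\in[s_i,s_{i-1}]$ such that
\[
 \int_{\ell_0}^{L_i-\theta L}\mT(t,\ell\,|\,W_i)\rd\ell\le\frac{262\,\eps\theta Mb^3L^2}{s_{i-1}-s_i}=262\,\eps M\Lambda b^2L .
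\]
Put $W_{i-1}=(W_i,JX_t)$. By items (i) and (ii) of Lemma \ref{lemI},
\[
 \mI(t,L_i-\theta L\,|\,W_{i-1})\le\eps L+2.62\,\eps b^2L .
\]
Finally, follow the line of slope $-\Lambda/b$ from this point until time $s_{i-1}$. It ends at a level at least $L_{i-1}$. By \eqref{slant}, $\mI$ increases along it by at most $3\eps\theta b^2L\le\frac38\eps b^2L$. Since $1+2.62+\frac38<4$, we obtain \eqref{induct} for $i-1$.
\end{proof}

\section{Study of Statistical Solutions}

We now apply the information function to statistical solutions. Subsections \ref{ssMeas}--\ref{ssSep} are preparatory, and the main results are in Subsections \ref{ssDet}--\ref{ssInst}.

\subsection{Preliminaries on measure theory}\label{ssMeas}

For a Polish space $\mM$, let $\mP(\mM)$ be the set of Borel probability measures on $\mM$, with the weak topology. We write $\Phi\mu$ for the image of $\mu$ under a Borel map $\Phi$. We denote by $\gamma$ the Kantorovich distance, and by $\bar\gamma$ the Kantorovich distance for the metric truncated at $1$. The latter metrizes weak convergence.

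Let $\TV(\mu,\eta)=\sup_E|\mu(E)-\eta(E)|$. If $\mu\neq\eta$, the Jordan decomposition gives
\begin{equation}\label{jordan}
 \mu-\eta=\TV(\mu,\eta)\,(\mu'-\eta'),
\end{equation}
where $\mu'$ and $\eta'$ are mutually singular probability measures.

Given $\mu,\eta$ and a Borel map $\Phi$ into a Polish space, there is a measure $\pi$ on pairs $(x,x')$ with the following properties. It is carried by $\{\Phi(x)=\Phi(x')\}$, its marginals are bounded by $\mu$ and $\eta$, and its mass is $1-\TV(\Phi\mu,\Phi\eta)$. To construct it, integrate the product of the conditional measures on the fibers of $\Phi$ against $\Phi\mu\wedge\Phi\eta$. We call $\pi$ the \emph{partial coupling over $\Phi$}.

\subsection{Statistical solutions}

As in \cite{BFMT}, a \emph{trajectory statistical solution} on $\R_+$ is a Borel probability measure $\mu$ on $C(\R_+;H)$ that is carried by solutions of \eqref{nse}. The space $C(\R_+;H)$ has the topology of locally uniform convergence, given by the bounded metric
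\[
 \sum_{n\ge1}2^{-n}\frac{\sup_{[0,n]}|u-v|}{1+\sup_{[0,n]}|u-v|}.
\]
The associated Kantorovich distance is denoted by $\Gamma_H$.

Let $\mu_t$ be the law of $u(t)$, and let $\tau_t\mu$ be the law of $u(t+\cdot)$. Then $\mu_t=S(t)\mu_0$ and $\tau_t\mu=\mS\mu_t$, where $\mS:H\to C(\R_+;H)$ is the continuous solution map. Every solution approaches $\mA$, so by dominated convergence,
\begin{equation}\label{attract}
 \bar\gamma(\mu_t,\mP(\mA))\to0\qquad\text{as }t\to\infty.
\end{equation}

Statistical solutions on $\R$ carried by trajectories in $\mA$ are identified with their laws at time $0$, that is, with elements of the compact set $\mP(\mA)$. A \emph{stationary statistical solution} is a probability measure on $H$ invariant under $S(t)$. By \eqref{attract}, it belongs to $\mP(\mA)$.

\subsection{Separation by one more observation}\label{ssSep}

We show that, once little information is left, one more observation distinguishes singular ensembles. Observed trajectories may meet with a high order of tangency. The point of the proof is that the constant $131$ below does not depend on this order.

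\begin{prop}\label{propSep}
Assume $N\ge cG(\log G)^{1/2}$. Let $\mu,\eta\in\mP(\mA)$ be mutually singular, let $X$ have law $\eta$, and let $\eps\in(0,1)$. For every sufficiently large integer $q$, the following holds with $L=2q^2\log2$. If $\Psi$ is a Borel map from $\mA$ to a Polish space and $\mI(0,L\,|\,\Psi(X))\le\eps L$, then
\[
 \sup_{0\le s\le1}\TV\big((\Psi,JS(s))\mu,\,(\Psi,JS(s))\eta\big)\ge1-131\eps .
\]
\end{prop}

\begin{proof}
The constants $K$ below depend on neither $q$ nor $\Psi$. Denote the supremum by $1-p$. Take the partial coupling of $\mathrm ds\times\mu$ and $\mathrm ds\times\eta$, on $[0,1]\times\mA$, over the map $(s,u)\mapsto(s,\Psi(u),Ju(s))$. It is a measure $\pi$ of mass at least $p$ on triples $(s,u,v)$ satisfying
\[
 \Psi(u)=\Psi(v),\qquad Ju(s)=Jv(s).
\]
We must bound its mass by $131\eps$.

\emph{Step 1: heavy cubes.} Let $r_j=2^{-jq}$ for $0\le j\le q$, so that $e^{-L}=r_q^2$. The half-open dyadic cubes of side $r_j$ in $\R^d$ form \emph{generation $j$}.

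Take $W=\Psi(X)$, and let $Y$ correspond to time $0$ and level $L$. Let $X^*$ be a conditionally independent copy of $X$ given $(W,Y)$. Since $\mT\le Ke^{2L}$, \eqref{DT} with $n=\lceil e^L\rceil$ gives
\[
 \E\|X-X^*\|^2=2e^{-2L}\mD\le Kr_q^2 .
\]
Let $\Xi_t\in\mathbb Z^d$ be the index of the cube of generation $q$ containing $JX_t$. By Lemma \ref{lemJ}(i) and Lemma \ref{lemI}(iii),
\begin{equation}\label{entbound}
 \int_0^2\Ent(\Xi_t\,|\,W)\rd t\le2\eps L+K .
\end{equation}

Fix a regular conditional law of $X$ given $W=y$, and let $\rho_{y,t}$ be its image under $JS(t)$. Call a cube $Q$ of generation $j+1$ \emph{$(y,t)$-heavy} if
\[
 \rho_{y,t}(Q)>2^{-q/4}\rho_{y,t}(Q'),
\]
where $Q'\supset Q$ is of generation $j$. Each $Q'$ contains at most $2^{q/4}$ heavy cubes of generation $j+1$.

For $0\le j<q$, let $\mL_j$ be the set of $(t,v)\in[0,2]\times\mA$ for which the cube of generation $j+1$ containing $Jv(t)$ is not $(\Psi(v),t)$-heavy. Write the $\rho_{\Psi(v),t}$-measure of the cube of generation $q$ containing $Jv(t)$ as a telescoping product over generations. Each $j$ with $(t,v)\in\mL_j$ contributes a factor at most $2^{-q/4}$. Hence, by \eqref{entbound},
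\begin{equation}\label{light}
 \sum_{j<q}(\mathrm dt\times\eta)(\mL_j)\le\frac{4(2\eps L+K)}{q\log2}\le16\eps q+K .
\end{equation}

\emph{Step 2: at most scales, a difference is a monomial.} Choose disjoint compact sets $\mK_1,\mK_2\subset\mA$ with $\mu(\mK_1)\ge1-\eps$ and $\eta(\mK_2)\ge1-\eps$. Discard the triples with $u\notin\mK_1$ or $v\notin\mK_2$. Their mass is at most $2\eps$. By Lemma \ref{lemJ} and compactness of $[0,1]\times\mK_1\times\mK_2$, there is an integer $m$, independent of $q$ and $\Psi$, such that for every remaining triple and $0\le t\le1$,
\[
 \Big|J(v-u)(s+t)-\sum_{i=1}^mg_it^i\Big|\le Kt^{m+1},\qquad\frac1m\le\max_{1\le i\le m}|g_i|\le K,
\]
where the $g_i\in\R^d$ are the Taylor coefficients. We take $q\ge m$.

For such a triple, let $\varphi(t)=\max_i|g_i|t^i$. Let $\delta_j$ be the largest integer power of $2$ with $\varphi(\delta_j)\le r_j$. Then $\varphi(\delta_j)>2^{-m}r_j\ge r_{j+1}$. Call $j$ \emph{regular} for the triple if $\delta_j\le2^{-q}$ and exactly one of the numbers $|g_i|\delta_j^i$ exceeds $r_{j+1}$.

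Each triple has at most $K$ irregular generations. Indeed, if $\delta_j>2^{-q}$, then $r_j\ge2^{-qm}/m$, so $j\le m+1$. Suppose next that the same two indices $i<i'$ exceed the threshold at two generations $j<j'$. The ratio $|g_{i'}|\delta^{i'-i}/|g_i|$ then lies in $[2^{-q},2^q]$ for both $\delta=\delta_j$ and $\delta=\delta_{j'}$. Thus $\delta_j\le2^{2q}\delta_{j'}$, and
\[
 r_{j+1}<|g_i|\delta_j^i\le2^{2qm}r_{j'} .
\]
So $j'-j\le2m+1$. There are fewer than $m^2$ pairs of indices, which proves the claim.

Let $j$ be regular, and write $\delta=\delta_j$. Then $\delta^{m+1}\le m\varphi(\delta)\delta\le mr_{j+1}$. With $i$ the dominant index and $a=|g_i|$, it follows that
\begin{equation}\label{mono}
 \big|\,|J(v-u)(s+t)|-at^i\big|\le Kr_{j+1}\quad(0\le t\le\delta),\qquad 2^{-m}r_j<a\delta^i\le r_j .
\end{equation}
Also, $2^{-q^2}/K\le\delta\le1$. Thus the pair $(\delta,i)$ takes at most $Kq^2$ values.

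\emph{Step 3: choice of a generation.} Call a triple \emph{$j$-good} if $j$ is regular for it and, for every $\delta\in(0,1]$, the set $\{t\in[s,s+\delta]:(t,v)\in\mL_j\}$ has measure at most $\delta/8$. By the one-sided Hardy-Littlewood maximal inequality, the second requirement fails on a set of mass at most $8(\mathrm dt\times\eta)(\mL_j)$. By \eqref{light} and Step 2, we can fix $j<q$ such that the remaining triples that are not $j$-good have mass at most $128\eps+K/q$.

\emph{Step 4: good triples are rare.} Fix $u$, $\delta$ and $i$. For each $t$, consider the $(\Psi(u),t)$-heavy cubes of generation $j+1$ that meet the closed ball of radius $2r_j$ about $Ju(t)$. Let $R(t)$ be the set of nonzero distances from $Ju(t)$ to their centers. It has at most $K2^{q/4}$ elements.

Let $(s,u,v)$ be a $j$-good triple with these values of $\delta$ and $i$. Consider the times
\begin{equation}\label{times}
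 t_1\in[s+\delta/4,\,s+\delta/2],\qquad t_2\in[s+3\delta/4,\,s+\delta].
\end{equation}
The pairs $(t_1,t_2)$ for which neither $(t_1,v)$ nor $(t_2,v)$ lies in $\mL_j$ have area at least $\delta^2/64$. For such a pair and large $q$, \eqref{mono} and $\Psi(u)=\Psi(v)$ show that there are $x_l\in R(t_l)$ within $Kr_{j+1}$ of $a(t_l-s)^i$, for $l=1,2$. Since $a(t_l-s)^i\ge8^{-m}r_j$, dividing eliminates $a$:
\begin{equation}\label{ratio}
 \Big|\Big(\frac{t_1-s}{t_2-s}\Big)^i-\frac{x_1}{x_2}\Big|\le K2^{-q}\qquad\text{for some }x_1\in R(t_1),\ x_2\in R(t_2).
\end{equation}

Let $\Sigma$ be the set of all $(s,t_1,t_2)$, with $s\in[0,1]$, that satisfy \eqref{times} and \eqref{ratio}. This set does not depend on $v$. For fixed $(t_1,t_2)$, condition \eqref{times} confines $s$ to an interval. On it, the power in \eqref{ratio} is monotone in $s$, with derivative at least $4^{-m}/\delta$ in absolute value. There are at most $K2^{q/2}$ quotients $x_1/x_2$, so the admissible $s$ have measure at most $K\delta2^{-q/2}$. The pair $(t_1,t_2)$ ranges over a set of area at most $2\delta$. Hence $\Sigma$ has volume at most $K\delta^22^{-q/2}$.

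Therefore, the times $s$ whose section in $\Sigma$ has area at least $\delta^2/64$ form a set of measure at most $K2^{-q/2}$. Integrate in $u$ against $\mu$, and sum over $(\delta,i)$. We find that the $j$-good triples have mass at most $Kq^22^{-q/2}$. Altogether,
\[
 p\le130\eps+K/q+Kq^22^{-q/2}\le131\eps
\]
for large $q$.
\end{proof}

\subsection{Determining distributions for statistical solutions}\label{ssDet}

We begin with statistical solutions on the global attractor. The following theorem strengthens \cite[Theorem 4.2]{BFMT}.

\begin{thm}\label{thmA}
Let $J$ satisfy \eqref{interp}, let $k\ge2$, and let $\mu,\eta\in\mP(\mA)$.
\begin{enumerate}[(i)]
\item If $\eps\in(0,1)$ and $N\ge C_\eps N_k$, then
\[
 \sup_{\bt\in\R^k}\TV(J_\bt\mu,J_\bt\eta)\ge(1-\eps)\,\TV(\mu,\eta).
\]
\item There is an absolute constant $c_*$ with the following property. If $N\ge c_*N_k$, and $J_\bt\mu=J_\bt\eta$ for all $\bt$ in a subset of $\R^k$ of positive Lebesgue measure, then $\mu=\eta$.
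\end{enumerate}
In particular, the two-time distributions determine $\mu$ if $N\ge c_*G^{5/3}(\log G)^{1/2}$.
\end{thm}

\begin{proof}
For (i), we may assume by \eqref{jordan} that $\mu$ and $\eta$ are mutually singular. Let $X$ have law $\eta$, and let $L=2q^2\log 2$ with $q$ large. Theorem \ref{thmRed} gives $\bt'\in\R^{k-1}$ with $\mI(0,L\,|\,J_{\bt'}X)\le\eps L/131$. Now apply Proposition \ref{propSep} with $\Psi=J_{\bt'}$.

For (ii), take $c_*=C_{1/2}$. For each $z\in\R^{dk}$, the function
\[
 \bt\mapsto\int_\mA e^{\mathrm i z\cdot J_\bt u}\rd(\mu-\eta)(u)
\]
is real analytic on $\R^k$. It vanishes on a set of positive measure, hence everywhere. Thus $J_\bt\mu=J_\bt\eta$ for all $\bt$, and (i) gives $\mu=\eta$.
\end{proof}

We turn to arbitrary statistical solutions on $\R_+$. Fix a window length $t_*>0$, as small as we please. For $\alpha,\beta\in\mP(H)$, define the \emph{$k$-time misfit}
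\[
 \mathfrak m(\alpha,\beta)=\int_{(0,t_*)^k}\bar\gamma(J_\bt\alpha,J_\bt\beta)\rd\bt .
\]
Thus $\mathfrak m(\mu_t,\eta_t)$ involves only the joint laws of $k$ coarse observations made in $(t,t+t_*)$. Each $J_\bt$ here is continuous on $H$, so $\mathfrak m$ is continuous on $\mP(H)^2$.

\begin{thm}\label{thmB}
Let $k\ge2$ and $N\ge c_*N_k$. Let $\mu$ and $\eta$ be any two trajectory statistical solutions on $\R_+$. If $\mathfrak m(\mu_t,\eta_t)\to0$ as $t\to\infty$, then
\[
 \lim_{t\to\infty}\Gamma_H(\tau_t\mu,\tau_t\eta)=0 .
\]
If, in addition, $\mu_0$ and $\eta_0$ have finite first moments in $H$, then $\gamma(\mu_t,\eta_t)\to0$.
\end{thm}

\begin{proof}
By \eqref{attract}, every sequence $t_n\to\infty$ has a subsequence along which $\mu_{t_n}\to\alpha$ and $\eta_{t_n}\to\beta$, with $\alpha,\beta\in\mP(\mA)$. By continuity, $\mathfrak m(\alpha,\beta)=0$. So $\alpha=\beta$ by Theorem \ref{thmA}(ii). Hence $\tau_{t_n}\mu$ and $\tau_{t_n}\eta$ both converge to $\mS\alpha$, which proves the first claim.

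Under the moment assumption, the bound $|u(t)|\le|u(0)|+G$ gives uniform integrability. Weak convergence then implies convergence in $\gamma$.
\end{proof}

\begin{rmk}
In \cite[Theorems 4.3 and 4.4]{BFMT}, these conclusions are obtained when the Kantorovich distance between the laws of the whole shifted coarse trajectories tends to zero. That hypothesis implies $\mathfrak m(\mu_t,\eta_t)\to0$ for every $k$ and $t_*$.
\end{rmk}

\subsection{Ensemble downscaling data assimilation}

The reference statistics can be recovered by fitting a finite ensemble to the data. Let $\mathcal B=\{u\in H:|u|\le G\}$. Let $\mathcal E_t$ be the set of empirical measures of $\lceil t\rceil$ points of $S(t)\mathcal B$, repetitions being allowed.

\begin{cor}
Let $k\ge2$ and $N\ge c_*N_k$, and let $\mu$ be any trajectory statistical solution on $\R_+$. For each $t>0$, let $\eta^t\in\mathcal E_t$ minimize $\mathfrak m(\mu_t,\cdot)$ over $\mathcal E_t$ up to an error $1/t$. Then $\Gamma_H(\mS\eta^t,\tau_t\mu)\to0$ as $t\to\infty$.
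\end{cor}

\begin{proof}
The set $\mA$ attracts $\mathcal B$. So every sequence $t_n\to\infty$ has a subsequence along which $\mu_{t_n}\to\alpha$ and $\eta^{t_n}\to\beta$, with $\alpha,\beta\in\mP(\mA)$. Since $\mA\subset S(t)\mathcal B$, some elements of $\mathcal E_{t_n}$ converge to $\alpha$. Hence the minimal misfit tends to zero, and $\mathfrak m(\alpha,\beta)=0$. We conclude as in Theorem \ref{thmB}.
\end{proof}

\subsection{Instantaneous determining distributions}\label{ssInst}

Finally, we let the two observation times merge. For a state $u$ reached by a solution at a positive time, set
\[
 \Theta u=(Ju,JF(u))\in\R^{2d}.
\]
Thus $\Theta\mu_t$ is the law of $(Ju(t),J\partial_tu(t))$. For $J=P_n$, it is equivalent to the joint law of the resolved velocity $P_nu$ and the resolved advection term $P_nB(u,u)$.

\begin{thm}\label{thmC}
There is an absolute constant $c_{**}$ such that the following hold whenever $N>c_{**}G^{4/3}$.
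\begin{enumerate}[(i)]
\item For any two stationary statistical solutions $\mu$ and $\eta$,
\[
 \TV(\Theta\mu,\Theta\eta)\ge\big(1-c_{**}G^{4/3}/N\big)\,\TV(\mu,\eta).
\]
In particular, $\Theta\mu=\Theta\eta$ implies $\mu=\eta$.
\item For any two trajectory statistical solutions $\mu$ and $\eta$ on $\R_+$, as $T\to\infty$,
\[
 \frac1T\int_0^T\bar\gamma(\Theta\mu_t,\Theta\eta_t)\rd t\to0\quad\text{implies}\quad\frac1T\int_0^T\Gamma_H(\tau_t\mu,\tau_t\eta)\rd t\to0 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
We prove (i) in a more general form, which is needed for (ii). Let $\mM$ be a compact metric space with a continuous flow $b\mapsto b_t$. Let $\mu$ and $\eta$ be invariant probability measures for the product flow on $\mM\times\mA$, and replace $\Theta$ by $\widetilde\Theta(b,u)=(b,\Theta u)$. Item (i) is the case in which $\mM$ is a point.

The measures $\mu'$ and $\eta'$ in \eqref{jordan} are again invariant, so we may assume that $\mu$ and $\eta$ are mutually singular. Let $\pi$ be their partial coupling over $\widetilde\Theta$, a measure on triples $(b,u,v)$. We must show that its mass $p$ is at most $cG^{4/3}/N$. Assume $p>0$.

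\emph{Step 1: the stationary balance.} If $(W,X)$ has law $\eta$, then $\mI$, $\mR$ and $\omega$ do not depend on $t$, because $W$ and $W_t$ determine each other. Thus $\mR=0$ and $\omega\le3$. By \eqref{bal1},
\begin{equation}\label{stat}
 \mT(0,\ell\,|\,W)\le cG^{4/3}\qquad\forall\ell\ge\ell_0 .
\end{equation}

\emph{Step 2: a random time shift.} For $\pi$-almost every triple, $u\ne v$. By Lemma \ref{lemJ}(ii), the function $J(v-u)(t)$ then has a zero of finite order $i\ge2$ at $t=0$. Let $\pi_m$ be the restriction of $\pi$ to the triples with $i\le m$ and $|\partial_t^iJ(v-u)(0)|\ge1/m$. Its mass $p_m$ increases to $p$. Fix $m$ with $p_m>0$.

Let $n$ be a large integer, $\delta=n^{-2}$ and $L=4\log n$, so that $e^{-L}=\delta^2$. Draw $(b,u,v)$ from $\pi_m/p_m$ and, independently, draw $\sigma$ uniformly from $[0,\delta)$. We now take
\[
 X=v(-\sigma),\qquad U=u(-\sigma),\qquad W=(b_{-\sigma},U,i).
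\]
By invariance, the law of $(b_{-\sigma},X)$ is at most $\eta/p_m$. The estimator $\hat X$ of Step 1 is a function of the first component of $W$ and of $Y$, so it competes with the new one. Hence \eqref{stat} gives $\mT(0,\ell\,|\,W)\le cG^{4/3}/p_m$ for $\ell\ge\ell_0$.

Since $i\ge2$, we have $|JX-JU|\le K\delta^2$. As $U$ is part of $W$, it follows that $|J\xi|\le K\delta^2$. By \eqref{obs},
\[
 \mD(0,\ell\,|\,W)\le\frac{cG^{4/3}}{Np_m}+Ke^{2(\ell-L)}\qquad\forall\ell\ge\ell_0 .
\]
Integrating in $\ell$, we obtain
\begin{equation}\label{upper}
 \mI(0,L\,|\,W)\le\frac{cG^{4/3}}{Np_m}\log n+K,\qquad\mD(0,L\,|\,W)\le K .
\end{equation}

\emph{Step 3: the shift can be recovered.} Let $\Xi=\lfloor n^3\sigma\rfloor\in\{0,\dots,n-1\}$. By invariance, the law of $(\Xi,W)$ is at most $m/p_m$ times the product of the uniform law on $n$ points, $\mu$, and the uniform law on $\{1,\dots,m\}$. Its relative entropy with respect to this product is therefore at most $\log(m/p_m)$. Hence
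\begin{equation}\label{lower}
 \Ent(\Xi\,|\,W)\ge\log n-\log(m/p_m).
\end{equation}

Let $Y$ correspond to time $0$ and level $L$, and let $(\sigma^*,X^*)$ be a conditionally independent copy of $(\sigma,X)$ given $(W,Y)$. By \eqref{upper}, $\E\|X-X^*\|^2\le K\delta^4$. Put
\[
 g(t)=J(X_t-U_t),\qquad g_*(t)=J(X^*_t-U_t).
\]
Then $g^{(i-1)}(\sigma)=0=g_*^{(i-1)}(\sigma^*)$ and $|g^{(i)}(\sigma)|\ge1/m$. For small $\delta$, Taylor's formula gives
\[
 |\sigma-\sigma^*|\le2m\,|g^{(i-1)}(\sigma^*)|=2m\,|(g-g_*)^{(i-1)}(\sigma^*)|\le K\|g-g_*\|_{H^m(0,1)} .
\]
Interpolate between $L^2(0,1)$ and $H^{4m}(0,1)$, and use Lemma \ref{lemJ}(i). This gives $|\sigma-\sigma^*|\le K\|X-X^*\|^{3/4}$. Therefore $\E|\sigma-\sigma^*|^2\le K\delta^3=Kn^{-6}$, and so $\E|\Xi-\Xi^*|^2\le K$.

Now Lemma \ref{lemI}(iii), \eqref{upper} and \eqref{lower} yield
\[
 \log n\le\frac{cG^{4/3}}{Np_m}\log n+K .
\]
Letting $n\to\infty$ and then $m\to\infty$, we get $p\le cG^{4/3}/N$. This proves (i) in its general form.

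\emph{Step 4: proof of (ii).} Take $\mM=\mP(\mA)^2$, with the flow induced by $S(t)$. By \eqref{attract}, every sequence $T_n\to\infty$ has a subsequence along which the measures $T_n^{-1}\int_0^{T_n}\delta_{(\mu_t,\eta_t)}\rd t$ converge weakly. The limit $\Pi$ is carried by $\mM$ and is invariant, by the Krylov-Bogolyubov argument.

The function $(\alpha,\beta)\mapsto\bar\gamma(\Theta S(1)\alpha,\Theta S(1)\beta)$ is bounded and continuous on $\mP(H)^2$. By hypothesis, its integral against $\Pi$ is zero. By invariance, $\Theta\alpha=\Theta\beta$ for $\Pi$-almost every $(\alpha,\beta)$. So the two invariant measures
\[
 \Pi(\mathrm d\alpha,\mathrm d\beta)\,\alpha(\mathrm du)\qquad\text{and}\qquad\Pi(\mathrm d\alpha,\mathrm d\beta)\,\beta(\mathrm du)
\]
on $\mM\times\mA$ have the same image under $\widetilde\Theta$. By the general form of (i), they are equal, which means that $\alpha=\beta$ for $\Pi$-almost every pair. Along the subsequence, the time averages of $\Gamma_H(\tau_t\mu,\tau_t\eta)$ therefore converge to $\int\Gamma_H(\mS\alpha,\mS\beta)\rd\Pi=0$.
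\end{proof}

\begin{rmk}
The law $\Theta\mu$ is the weak limit, as $s\to0$, of the laws of $\big(Ju,(Ju(s)-Ju)/s\big)$. So among stationary statistical solutions, the two-time distributions are determining already for $N>c_{**}G^{4/3}$.
\end{rmk}

\appendix
\section*{Appendix}

We prove Lemma \ref{lemI}(i). Let $Y^n$ and $Z^n$ consist of the first $n$ coordinates of $Y$ and $Z$. Then $\mathsf I(X;Y^n\,|\,W)$ increases to $\mI$.

We first condition on a value of $W$. Along the given line, $Y^n=x_s+Z^n$, where
\[
 x_s=e^{\ell+bs}\big(\ip{X_{t+as}}{\psi_j}\big)_{j\le n}.
\]
Both $x_s$ and $\dot x_s$ are continuous in $s$, and are bounded by a deterministic constant on bounded intervals. Let $\kappa$ be the standard normal density on $\R^n$, and let $p_s(y)=\E\kappa(y-x_s)$. The mutual information equals
\[
 -\int p_s\log p_s\rd y-\frac n2\log(2\pi e).
\]
Since normal laws maximize entropy at a given variance, this is at most $\frac12\E|x_s|^2$. Together with \eqref{attr}, this gives the bound on $\mI$.

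Next, let $\hat x_s=\E[x_s\,|\,Y^n]$. Direct differentiation gives
\[
 \partial_sp_s(y)=-\operatorname{div}\E[\dot x_s\,\kappa(y-x_s)],\qquad\nabla\log p_s(Y^n)=\hat x_s-Y^n .
\]
The Gaussian tails and the bound $|\log p_s(y)|\le K(1+|y|^2)$ justify differentiating under the integral and integrating by parts. Since $Z^n$ is centered and independent of $\dot x_s$,
\[
 -\frac{\mathrm d}{\mathrm ds}\int p_s\log p_s\rd y=\E[\dot x_s\cdot(Y^n-\hat x_s)]=\E[\dot x_s\cdot(x_s-\hat x_s)].
\]
Now average over $W$. At a point $(t,\ell)$ of the line, the derivative becomes
\[
 a\,e^{2\ell}\,\E(F(X_t),A\xi_n)+b\,e^{2\ell}\,\E\|\xi_n\|^2,\qquad\xi_n=P_n\big(X_t-\E[X_t\,|\,W,Y^n]\big).
\]
The variables $\xi_n$ are uniformly bounded in $D(A)$. By martingale convergence, they tend to $\xi$ in mean square in $D(A)$. In particular, $\mD$, $\mT$ and $\mR$ are pointwise limits of continuous functions of $(t,\ell)$, and so are Borel. Integrating along the line and letting $n\to\infty$ completes the proof.

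\end{document}
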